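\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotically Exact and Rate-Optimal Inference\\ on Functionals Bounded by Linear Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper constructs a confidence interval for a linear functional of a parameter that is partially identified by linear moment inequalities with estimated coefficients. The interval relaxes the sample linear programs by an amount of order $n^{-1/2}$, which is calibrated by bootstrapping further linear programs. It is uniformly valid without a constraint qualification, a rank condition or a lower bound on variances. Its excess length is uniformly of the order of a local modulus of continuity. Its limiting coverage of a noisy endpoint is exactly $1-\alpha$ whenever the solution is unique or the slopes are known. Under nondegeneracy conditions we prove converses: no valid procedure has a smaller order of excess length along any sequence of distributions, and none combines root-$n$ length with exact coverage on a larger open set of distributions.
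\end{abstract}

\section{Introduction}

Bounds on a scalar parameter are often the values of two linear programs whose coefficients must be estimated. These values need not be differentiable, or even continuous, in the coefficients, and the usual bootstrap fails. Cho and Russell (2024) restore its validity by adding a random perturbation to the programs. Their interval requires only linear programming and places no condition on the geometry of the identified set. But the perturbation is not allowed to vanish. As a result the interval does not shrink to the identified set, its coverage of that set tends to one, and nominal coverage is reached only on an outer set.

This paper removes these drawbacks under a subset of the same assumptions. We rewrite the programs as a zero-sum game, in which both players choose from compact sets whether or not the Lagrange multipliers are bounded. Bootstrapping an upper bound on the value of the game tells us how far the sample programs must be relaxed. Theorem~\ref{thm:main} establishes four properties of the resulting interval.
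\begin{enumerate}[label=(\alph*)]
\item It is uniformly valid on the identified set. The error bound is nonasymptotic and depends only logarithmically on the number of inequalities.
\item Its excess length is at most the effect of relaxing the population program by $O(n^{-1/2})$. This holds uniformly, even under weak identification, and gives the rate $n^{-1/2}$ at every fixed data generating process (DGP).
\item Its limiting coverage of an endpoint is exactly $1-\alpha$ if the endpoint is estimated with noise and the program has a unique solution or known slopes. Redundant constraints, moment equalities and point identification are allowed.
\item If in addition the multiplier is unique and the identified set has positive length, the endpoint of the interval is equivalent to the efficient Wald bound.
\end{enumerate}

One would like still more, namely exact coverage and efficiency at every DGP together with the best rate. We show that this is impossible, under the nondegeneracy conditions stated in Section~\ref{sec:opt}. The rate in (b) cannot be improved along any sequence of DGPs (Theorem~\ref{thm:rate}). Some valid root-$n$ procedure is exact on an open set of DGPs if and only if ours is (Theorem~\ref{thm:exact} and Corollary~\ref{cor:iff}). Where two multipliers give linearly independent influence functions, any valid procedure that attains the power envelope loses property (b) (Theorem~\ref{thm:eff}).

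\subsection{Related Literature}

Fang et al.\ (2023) and Andrews, Roth and Pakes (2023) treat slopes that are known, possibly after conditioning. With estimated slopes, uniform validity has been obtained under a constraint qualification by Gafarov (2025), under a stable rank condition by Cox, Shi and Shimizu (2025), and under bounds on condition numbers by Goff and Mbakop (2026) and Voronin (2025). Voronin also gives a separate interval that is exact at each fixed DGP but is not uniformly valid. Bai et al.\ (2026) test feasibility under weak conditions and in growing dimension. Their test splits the sample and is evaluated at the vertices of a polyhedron.

The closest work is Budanova and Mbakop (2026). They invert feasibility tests and obtain root-$n$ intervals without compactness, with exact coverage under linear independence constraint qualifications. When known bounds on the variables are available, as they are here, they also give a procedure that is uniformly valid under standard conditions. That procedure solves a nonconvex quadratic program in every bootstrap draw, and they leave open the construction of a tractable and less conservative one. Theorem~\ref{thm:main} supplies such a construction.

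Several ingredients are borrowed. Calibrating a relaxation of the sample constraints is the idea of Kaido, Molinari and Stoye (2019), whose implementation requires nonconvex optimization. Min-max statistics are used by Bugni, Canay and Shi (2017) and Belloni, Bugni and Chernozhukov (2018). Bootstrapping over nearly optimal dual solutions is due to Goff and Mbakop (2026), and descends from moment selection (Andrews and Soares, 2010; Chernozhukov, Lee and Rosen, 2013). The small constant added to the critical value is from Andrews and Shi (2013), and the Gaussian approximation follows Chernozhukov, Chetverikov and Kato (2013). Our own step is to maximize over the unknown solution separately for each inequality. This keeps every program linear, and it costs nothing asymptotically in the cases listed in (c).

Local moduli serve as benchmarks for length in Cai, Low and Xia (2013). Hirano and Porter (2012) rule out locally quantile-unbiased estimation at points of nondifferentiability. Theorem~\ref{thm:exact} concerns the weaker requirement of pointwise exactness, which is attainable at some kinks and not at others. Its proof uses an almost-everywhere argument in the style of Bahadur (1964).

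Section~\ref{sec:over} describes the procedure, Section~\ref{sec:meth} states its properties, Section~\ref{sec:opt} gives the converses, and Section~\ref{sec:conc} concludes. All proofs are in Appendix A.

\medskip
\noindent\textbf{Notation:} We write $Qf(\theta)=\int f(w,\theta)\,dQ(w)$. The empirical measure is $\Pn$, and $\Gn=\sqrt n(\Pn-P)$. Probability under i.i.d.\ sampling from $P$ is $\Pr_P$, and $\Pr^*$ is probability given the data. The measure with density $1+h$ relative to $P$ is $(1+h)P$. Vector inequalities hold by component, $\Phi$ is the standard normal distribution function, and $z=\Phi^{-1}(1-\alpha)$. Throughout, $0<\alpha<1/2$ and $\inf\emptyset=+\infty$.

\section{Overview}\label{sec:over}

Let $\Theta\subset\R^d$ be a known compact polyhedron. Let $\psi(w,\theta)$ and $m(w,\theta)=(m_1,\dots,m_k)^\top$ be affine in $\theta$. The identified sets for the parameter and for the functional are
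\[
\Theta_I(P)=\{\theta\in\Theta:Pm(\theta)\le0\},\qquad
\Psi_I(P)=\{P\psi(\theta):\theta\in\Theta_I(P)\}=[V(P),\Vb(P)].
\]
Let $\mathcal P$ be the class of all $P$ for which $\Theta_I(P)\neq\emptyset$. A sequence of possibly randomized confidence sets $\widetilde C_n$ is \emph{honest} if
\[
\liminf_{n\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{v\in\Psi_I(P)}\Pr\nolimits_P(v\in\widetilde C_n)\ge1-\alpha .
\]
We state results for the lower endpoint $V(P)$. Replacing $\psi$ by $-\psi$ gives the results for $\Vb(P)$. Three examples show what can go wrong.

\begin{example}[Intersection Bounds]\label{ex:max}
Let $\Theta=[-1,1]$, $\psi=\theta$ and $m_j=X_j-\theta$, with $|PX_j|<1$. Then $V(P)=\max_jPX_j$. At a tie the solution is unique but the multiplier is not.
\end{example}

\begin{example}[Weak Identification]\label{ex:weak}
Let $\Theta=[-1,1]$, $\psi=\theta$ and $m_1=Y-X\theta$, with $PY=0$ and $PX=p>0$. Relaxing the constraint by $\eps$ lowers $V(P)$ by $\min\{\eps/p,1\}$, so no single rate describes all $p$.
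\end{example}

\begin{example}[A Noisy Flat Face]\label{ex:min}
Let $\Theta=[0,1]^2$, $k=0$ and $\psi=\theta_1X_1+(1-\theta_1)X_2+\theta_2$. Then $V(P)=\min\{PX_1,PX_2\}$. At a tie there are many solutions, and they carry different sampling errors.
\end{example}

For $\eps\ge0$ define the relaxed interval
\[
\Psi(Q,\eps)=\Big[\min_{\theta\in\Theta,\ Qm(\theta)\le\eps}Q\psi(\theta)-\eps,\ \ \max_{\theta\in\Theta,\ Qm(\theta)\le\eps}Q\psi(\theta)+\eps\Big],
\]
which is empty if the programs are infeasible. Put $K=k+2$, let $\Delta$ be the unit simplex in $\R^K$, and set
\[
f=(m^\top,\psi,-\psi)^\top,\qquad F(Q,\theta,v)=Qf(\theta)+(0,\dots,0,-v,v)^\top .
\]
By the minimax theorem,
\[
T(Q,v):=\min_{\theta\in\Theta}\max_{j\le K}F_j(Q,\theta,v)=\max_{\lambda\in\Delta}U(Q,\lambda,v),\qquad
U(Q,\lambda,v):=\min_{\theta\in\Theta}\lambda^\top F(Q,\theta,v).
\]
The last two rows of $F$ are opposite, so $T\ge0$. Moreover $v\in\Psi(Q,\eps)$ if and only if $T(Q,v)\le\eps$.

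Suppose $v\in\Psi_I(P)$, so that $F(P,\theta^*,v)\le0$ for some $\theta^*\in\Theta$. If $\hat\lambda$ maximizes $U(\Pn,\cdot,v)$, then
\begin{equation}\label{eq:key}
\sqrt n\,T(\Pn,v)\le\sqrt n\,\hat\lambda^\top F(\Pn,\theta^*,v)\le\hat\lambda^\top\Gn f(\theta^*).
\end{equation}
This inequality has no remainder. Neither $\theta^*$ nor $\hat\lambda$ behaves regularly, but each can be trapped in an estimated polytope. Those polytopes depend on $v$, and it will suffice to distinguish the two ends of the interval from its middle. Given $\kappa_n,\eta_n>0$ and $\tau_n=\kappa_n/\sqrt n$, the confidence interval $C_n$ is computed as follows.

\begin{enumerate}[label=Step \arabic*:,leftmargin=*]
\item Compute $\widehat\Psi=\Psi(\Pn,\tau_n)=[\hat v_-,\hat v_+]$. If it is empty, set $C_n=\emptyset$. If its length exceeds $2\sqrt{\tau_n}$, cut it at $\hat v_-+\sqrt{\tau_n}$ and $\hat v_+-\sqrt{\tau_n}$ into three closed \emph{zones}. Otherwise it is a single zone. Call the leftmost zone $J_1$.
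\item For each zone $J=[v_1,v_2]$ define
\begin{align*}
\widehat\Theta(J)&=\{\theta\in\Theta:\Pn m(\theta)\le\tau_n,\ \ v_1-\tau_n\le\Pn\psi(\theta)\le v_2+\tau_n\},\\
\widehat\Lambda(J)&=\Big\{\lambda\in\Delta:\min_{\theta\in\Theta}\lambda^\top\Pn f(\theta)-\lambda_{k+1}v_1+\lambda_{k+2}v_2\ge-\tau_n\Big\}.
\end{align*}
\item Draw independent standard normals $e_1,\dots,e_n$, and let
\[
\Gn^*f(\theta)=\frac1{\sqrt n}\sum_{i=1}^ne_i\{f(W_i,\theta)-\Pn f(\theta)\},\qquad
R^*(J)=\max_{\lambda\in\widehat\Lambda(J)}\sum_{j=1}^K\lambda_j\max_{\theta\in\widehat\Theta(J)}\Gn^*f_j(\theta).
\]
Let $\hat c(J)$ be the $1-\alpha$ quantile of $R^*(J)$ given the data.
\item Let $C_n$ be the convex hull of
\[
\bigcup_{J}\ J\cap\Psi\Big(\Pn,\frac{\hat c(J)+\eta_n}{\sqrt n}\Big).
\]
\end{enumerate}
We call the points of this union \emph{accepted}, and write $L_n=\inf C_n$.

\begin{remark}
The set $\widehat\Theta(J)$ is nonempty because $J\subset\widehat\Psi$. The set $\widehat\Lambda(J)$ contains $(0,\dots,0,\frac12,\frac12)$, so $R^*(J)\ge0$. Replacing the minimum in the definition of $\widehat\Lambda(J)$ by its dual turns optimization over this set into a linear program. With $B$ bootstrap draws the procedure therefore solves at most $3B(k+3)+8$ linear programs. It uses no grid, vertex enumeration or sample splitting. As usual, the theory ignores simulation error in $\hat c(J)$.
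\end{remark}

\section{Methodology}\label{sec:meth}

\subsection{Main Assumptions}

\begin{assumption}\label{as:model}
(i) $\Theta\subset\R^d$ is a known nonempty compact polyhedron, with $d\ge1$. (ii) The functions $\psi,m_1,\dots,m_k$ are measurable in $w$, affine in $\theta$, and bounded in absolute value by $M$ on $\mathcal W\times\Theta$. (iii) $W_1,\dots,W_n$ are i.i.d.\ from some $P\in\mathcal P$.
\end{assumption}

These are the compactness, linearity, envelope and sampling conditions of Cho and Russell (2024). The researcher need not know $M$. For the asymptotic statements we also fix the model and restrict the tuning constants.

\begin{assumption}\label{as:tune}
$\Theta$, $\psi$ and $m$ do not depend on $n$. Also $\kappa_n\to\infty$, $\tau_n\to0$, $\eta_n\to0$ and $n\eta_n^6/(\log n)^7\to\infty$.
\end{assumption}

For example, $\kappa_n$ and $\eta_n$ may be any positive multiples of $\sqrt{\log n}$ and $n^{-1/8}$.

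Let $S=\{\theta\in\Theta_I(P):P\psi(\theta)=V(P)\}$ be the optimal face, and fix $\theta^*\in S$. By duality the set of Lagrange multipliers
\[
\mathcal M=\Big\{\mu\in\R^k_+:\min_{\theta\in\Theta}P[\psi+\mu^\top m](\theta)=V(P)\Big\}
\]
is nonempty, although it may be unbounded. Each $\mu\in\mathcal M$ has an influence function
\[
\ell_\mu(W)=\psi(W,\theta^*)+\mu^\top m(W,\theta^*)-V(P),
\]
which has mean zero by complementary slackness.

\begin{definition}[Conditions (QF) and (PV)]
$P$ satisfies (QF), for ``quiet face'', if $\psi(W,\cdot)$ is almost surely constant on $S$, and so is every $m_j(W,\cdot)$ whose mean is zero on all of $S$. It satisfies (PV), for ``positive variance'', if $P\ell_\mu^2>0$ for some $\mu\in\mathcal M$.
\end{definition}

Condition (QF) holds if $S$ is a point, as in Examples~\ref{ex:max} and~\ref{ex:weak}. It also holds at every $P$ if the slopes of $\psi$ and $m$ are known. Under (QF), $\ell_\mu$ does not depend on the choice of $\theta^*$. Condition (PV) says only that the endpoint is estimated with noise. Neither condition is needed for validity or for the bound on length.

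\subsection{Local Behavior of the Game}

Write $V=V(P)$, $\Lambda^*=\{\lambda\in\Delta:U(P,\lambda,V)=0\}$ and $\pi(\lambda)=\lambda_{k+1}-\lambda_{k+2}$. The first lemma shows that \eqref{eq:key} is asymptotically tight under (QF).

\begin{lemma}\label{lem:exp}
Suppose Assumptions \ref{as:model} and \ref{as:tune} hold and $P$ satisfies (QF). For any random sequence $u_n=O_p(1)$,
\[
\sqrt n\,T(\Pn,V+u_n/\sqrt n)=\max_{\lambda\in\Lambda^*}\{\lambda^\top\Gn f(\theta^*)-\pi(\lambda)u_n\}+o_p(1).
\]
\end{lemma}

The second shows that the row-by-row maximization in Step 3 then loses nothing. Let $R=\max_{\lambda\in\Lambda^*}\lambda^\top Z$, where $Z\sim N(0,\Var_Pf(W,\theta^*))$, and let $c_0$ be the $1-\alpha$ quantile of $R$.

\begin{lemma}\label{lem:crit}
Suppose Assumptions \ref{as:model} and \ref{as:tune} hold and $P$ satisfies (QF) and (PV). Then the distribution function of $R$ is continuous at $c_0$, and $\hat c(J_1)\to c_0$ in probability.
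\end{lemma}

\subsection{From the Game to Confidence Sets}

Define
\[
H=(d+1)\log(3Kn),\qquad r(\gamma)=M\sqrt{8\log(2K5^{d+1}/\gamma)} .
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{as:model} holds and $0<\eta_n\le M$.
\begin{enumerate}[label=(\alph*)]
\item There is a universal constant $C$ such that, for every $n$, every $P\in\mathcal P$ and every $v\in\Psi_I(P)$,
\[
\Pr\nolimits_P(v\in C_n)\ge1-\alpha-2K5^{d+1}e^{-\kappa_n^2/(32M^2)}-C\Big(\frac M{\eta_n}\Big)^3\frac{H^{7/2}}{\sqrt n}.
\]
\item For every $n$, every $P\in\mathcal P$ and every $\gamma\in(0,1)$, with probability at least $1-\gamma$,
\[
C_n\subset\Psi\Big(P,\frac{r(\alpha)+r(\gamma)+\eta_n}{\sqrt n}\Big).
\]
\end{enumerate}
Suppose in addition that Assumption \ref{as:tune} holds and that $P$ satisfies (QF) and (PV).
\begin{enumerate}[label=(\alph*),start=3]
\item $\Pr_P(V(P)\in C_n)\to1-\alpha$. If $V(P)<\Vb(P)$, then also $\Pr_P(L_n\le V(P))\to1-\alpha$.
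\item If $V(P)<\Vb(P)$ and all the $\ell_\mu$ equal one function $\ell$ almost surely, then
\[
\sqrt n\,(L_n-V(P))=\Gn\ell-z\sqrt{P\ell^2}+o_p(1).
\]
\end{enumerate}
\end{theorem}

Under Assumptions \ref{as:model} and \ref{as:tune}, part (a) shows that $C_n$ is honest. With part (c) it gives
\begin{equation}\label{eq:size}
\lim_{n\to\infty}\ \inf_{P\in\mathcal P'}\ \inf_{v\in\Psi_I(P)}\Pr\nolimits_P(v\in C_n)=1-\alpha
\end{equation}
for every $\mathcal P'\subset\mathcal P$ that contains at least one DGP satisfying (QF) and (PV). In the main theorem of Cho and Russell (2024), the corresponding limit is $1$. Part (a) also allows the model to grow with $n$. For fixed $M$, its error terms vanish if $\kappa_n^2/(d+\log K)\to\infty$ and $H^7=o(n\eta_n^6)$.

To interpret (b), define the local modulus
\[
\omega_P(\eps)=V(P)-\min\Psi(P,\eps).
\]
The value of a linear program is convex in its right-hand side, so $\omega_P$ is concave and increasing, with $\omega_P(0)=0$. Hence $\omega_P(x\eps)\le x\,\omega_P(\eps)$ for $x\ge1$, and in a fixed model (b) yields
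\begin{equation}\label{eq:adapt}
\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P}\Pr\nolimits_P\big(V(P)-L_n>x\,\omega_P(n^{-1/2})\big)=0 .
\end{equation}
If $Pm(\theta)\le\eps$ and $\mu\in\mathcal M$, then $P\psi(\theta)\ge V(P)-\|\mu\|_1\eps$. Therefore
\begin{equation}\label{eq:lip}
\omega_P(\eps)\le(1+\|\mu\|_1)\,\eps ,
\end{equation}
and the excess length is $O_p(n^{-1/2})$ at every fixed $P$. In Example~\ref{ex:weak}, $\omega_P(\eps)=\eps+\min\{\eps/p,1\}$, and the interval adapts to the unknown $p$.

\begin{remark}\label{rem:gen}
Honesty does not rely on sample means. Let $\|\Gn\|=\max_j\sup_{\theta\in\Theta}|\Gn f_j(\theta)|$, and take any estimator of the coefficients with any bootstrap. It suffices that $\kappa_n\to\infty$ and $\eta_n\to0$, that $\|\Gn\|$ is uniformly tight, and that the Prokhorov distance in this norm between the laws of $\Gn$ and $\Gn^*$ is below $\eta_n$ with probability tending to one, uniformly in $P$.
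\end{remark}

\section{Optimality and Its Limits}\label{sec:opt}

In this section Assumptions \ref{as:model} and \ref{as:tune} hold, $\widetilde C_n$ is any honest sequence of confidence sets, and $\widetilde L_n=\inf\widetilde C_n$.

\subsection{On the Rate}

For $\rho>0$, let $\mathcal P_\rho$ consist of those $P\in\mathcal P$ for which the covariance matrix of $(\psi,m^\top)(W,\theta)$ has smallest eigenvalue at least $\rho^2$ at every $\theta\in\Theta$. This restricts the noise and leaves the geometry of the program arbitrary.

\begin{theorem}\label{thm:rate}
Let $x>0$ and $\eps_n=x\rho/\sqrt{(k+1)n}$. Then
\[
\liminf_{n\to\infty}\inf_{P\in\mathcal P_\rho}\Pr\nolimits_P\big(V(P)-\widetilde L_n\ge\omega_P(\eps_n)\big)\ge1-\alpha-\tfrac12\sqrt{e^{x^2}-1}.
\]
The same holds if, in defining $\mathcal P_\rho$, we keep only one function from each pair $(m_j,-m_j)$ that encodes an equality. If $\psi$ does not depend on $w$, it may be dropped as well, provided $\omega_P(\eps_n)$ is replaced by $\omega_P(\eps_n)-\eps_n$.
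\end{theorem}

By concavity, $\omega_P(\eps_n)$ is at least a constant multiple of $\omega_P(n^{-1/2})$. So \eqref{eq:adapt} is the optimal rate along every sequence in $\mathcal P_\rho$, and not only in the worst case.

\subsection{On Exact Coverage}

Say that $\widetilde C_n$ is \emph{sharp at $P$} if
\[
\Pr\nolimits_P(\widetilde L_n\le V(P))\to1-\alpha\qquad\text{and}\qquad(V(P)-\widetilde L_n)_+=O_p(n^{-1/2}).
\]
The rate requirement excludes procedures that reach exactness by discarding the data at random.

\begin{definition}[Conditions (SL) and (FC)]
$P$ satisfies (SL), Slater's condition, if $Pm(\theta)<0$ for some $\theta\in\Theta$. Call a slope or intercept of $\psi$ or $m_j$ \emph{random} if it is not $P$-almost surely constant. $P$ satisfies (FC), for ``free coefficients'', if the random coefficients are bounded and have a nonsingular covariance matrix, and every function with a random slope has a random intercept.
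\end{definition}

\begin{theorem}\label{thm:exact}
Suppose $P$ satisfies (SL) and (FC) but not (QF). Then there are a bounded function $g$ with $Pg=0$ and a number $s_0>0$ such that $P_s=(1+sg)P\in\mathcal P$ for $0\le s\le s_0$, and such that for every honest $\widetilde C_n$ the set
\[
\{s\in(0,s_0):\widetilde C_n\text{ is sharp at }P_s\}
\]
has Lebesgue measure zero.
\end{theorem}

Thus no honest procedure is sharp at every DGP, even in Example~\ref{ex:min}. The ties in Examples~\ref{ex:max} and~\ref{ex:min} both destroy differentiability, but only the second rules out exact coverage.

Call $\mathcal U\subset\mathcal P$ \emph{open} if, for each $P\in\mathcal U$, it contains $(1+g)P$ whenever $Pg=0$ and $\sup|g|$ is small enough.

\begin{corollary}\label{cor:iff}
Let $\mathcal U$ be a nonempty open set of DGPs that satisfy (SL), (FC), (PV) and $V<\Vb$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
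\item some honest sequence is sharp at every $P\in\mathcal U$;
\item (QF) holds at every $P\in\mathcal U$;
\item $C_n$ is sharp at every $P\in\mathcal U$.
\end{enumerate}
Whether or not these hold, \eqref{eq:size} holds with $\mathcal P'=\mathcal U$.
\end{corollary}

\subsection{On Efficiency}

Under (SL) the set $\mathcal M$ is compact. Let $\sigma_*^2=\min_{\mu\in\mathcal M}P\ell_\mu^2$.

\begin{theorem}\label{thm:eff}
Suppose $P$ satisfies (SL) and (QF), and $\sigma_*>0$. For every $t>0$,
\begin{equation}\label{eq:env}
\limsup_{n\to\infty}\Pr\nolimits_P\big(\widetilde L_n>V(P)-t/\sqrt n\big)\le\Phi(t/\sigma_*-z).
\end{equation}
Suppose further that two of the $\ell_\mu$ are linearly independent. If the probability in \eqref{eq:env} converges to the right-hand side for some $t>0$, then $\widetilde L_n$ violates \eqref{eq:adapt}.
\end{theorem}

In the setting of Theorem~\ref{thm:main}(d), $C_n$ attains \eqref{eq:env} for all $t$ at once. If (FC) holds and $\psi$ has a random intercept, then distinct influence functions are linearly independent, since each gives that intercept weight one. Suppose in this case that (SL) and (QF) hold and $V<\Vb$. Then $C_n$ attains the envelope at $P$ if and only if some honest procedure satisfying \eqref{eq:adapt} does.

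\section{Conclusion}\label{sec:conc}

A perturbation of order $n^{-1/2}$, calibrated by linear programs, gives inference that is uniformly valid and asymptotically exact on the identified set itself. Its rate, its region of exactness and its region of efficiency are each matched by a converse.

Some questions remain. The converses need their nondegeneracy conditions, and the rates are matched only for fixed $d$ and $k$. We have not found the best constant in the excess length at noisy flat faces or at nonunique multipliers. Theorem~\ref{thm:eff} does not settle the case of influence functions that are distinct but proportional. Finally, the constant in Theorem~\ref{thm:main}(a) is not explicit, and we report no simulation evidence on the choice of $\kappa_n$ and $\eta_n$.

\appendix
\section{Proofs}

The letter $C$ denotes constants that may change between lines. They are universal in Sections A.1 and A.2, and may depend on $P$ and the model afterwards. Define $\|\Gn^*\|$ in the same way as $\|\Gn\|$. Replacing $P$ by $\Pn$ changes each of $F_j$, $T$ and $U$ by at most $\|\Gn\|/\sqrt n$. In particular,
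\begin{equation}\label{eq:incl}
\Psi(\Pn,\eps)\subset\Psi(P,\eps+\|\Gn\|/\sqrt n).
\end{equation}

\subsection{Two Probability Bounds}

\begin{lemma}\label{lem:dev}
For $x>0$, both $\Pr_P(\|\Gn\|>x)$ and $\Pr^*(\|\Gn^*\|>x)$ are at most $2K5^{d+1}e^{-x^2/(8M^2)}$.
\end{lemma}

\begin{proof}
The affine functions on $\Theta$, with the supremum norm, form a space of dimension at most $d+1$. The unit ball of its dual has a $\frac12$-net $\mathcal N$ with at most $5^{d+1}$ points, and $\|a\|\le2\max_{\phi\in\mathcal N}|\phi(a)|$ for every affine $a$. For $\phi\in\mathcal N$ we have $|\phi(f_j(W,\cdot))|\le M$. Hoeffding's inequality gives $\Pr_P(|\phi(\Gn f_j)|>x/2)\le2e^{-x^2/(8M^2)}$. Given the data, $\phi(\Gn^*f_j)$ is centered normal with variance at most $M^2$, so it obeys the same bound. Take a union over $\phi$ and $j$.
\end{proof}

The next proof uses the smoothing method of Chernozhukov, Chetverikov and Kato (2013). It needs no lower bound on the variances.

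\begin{lemma}\label{lem:boot}
Let $X_1,\dots,X_n$ be i.i.d.\ in $[-M,M]^N$, and let $H\ge\max\{1,\log N,\log n\}$. Put
\[
Y=n^{-1/2}\sum_i(X_i-\E X_i),\qquad Y^*=n^{-1/2}\sum_ie_i(X_i-\bar X),
\]
and let $c^*$ be the conditional $1-\alpha$ quantile of $\max_lY_l^*$. Then for $0<\delta\le M$,
\[
\Pr\big(\max_lY_l>c^*+2\delta\big)\le\alpha+C(M/\delta)^3H^{7/2}/\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $b=H/\delta$ and $s(y)=b^{-1}\log\sum_le^{by_l}$, so that $\max_ly_l\le s(y)\le\max_ly_l+\delta$. Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The function $\varphi_t(y)=\chi((s(y)-t-\delta)/\delta)$ satisfies
\[
1\{\max_ly_l>t+2\delta\}\le\varphi_t(y)\le1\{\max_ly_l>t\}.
\]
The absolute partial derivatives of $s$ of orders one, two and three sum to at most $1$, $2b$ and $6b^2$. Those of $\varphi_t$ of orders two and three therefore sum to at most $CH/\delta^2$ and $CH^2/\delta^3$.

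Let $\Sigma$ and $\hat\Sigma$ be the population and sample covariance matrices, and let $Z\sim N(0,\Sigma)$. Then $\E\|Z\|_\infty^3\le CM^3H^{3/2}$. Replacing the summands of $Y$ one at a time by Gaussian ones, and expanding to third order, gives
\[
|\E\varphi_t(Y)-\E\varphi_t(Z)|\le CH^2\delta^{-3}M^3H^{3/2}/\sqrt n .
\]
Gaussian interpolation gives
\[
|\E\varphi_t(Z)-\E^*\varphi_t(Y^*)|\le CH\delta^{-2}\max_{l,l'}|\hat\Sigma_{ll'}-\Sigma_{ll'}| .
\]
By Hoeffding's inequality for first and second moments, this maximum is at most $CM^2\sqrt{H/n}$ outside an event of probability $1/n$.

Let $G(y)=\Pr(\max_lY_l>y)$ and $\gamma=C(M/\delta)^3H^{7/2}/\sqrt n$. We may assume $\alpha+\gamma<1$. Outside the exceptional event,
\begin{equation}\label{eq:dom}
G(t+2\delta)\le\Pr\nolimits^*(\max_lY_l^*>t)+\gamma\quad\text{for all }t .
\end{equation}
Taking $t=c^*$ shows that $c^*+2\delta\ge q:=\inf\{y:G(y)\le\alpha+\gamma\}$. The number $q$ is nonrandom, and $G(q)\le\alpha+\gamma$ by right continuity. So the probability in the lemma is at most $\alpha+\gamma+1/n$.
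\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}

\emph{Part (a).} Fix $v\in\Psi_I(P)$ and $\theta^*\in\Theta$ with $F(P,\theta^*,v)\le0$. Define the nonrandom set $\Lambda_0=\{\lambda\in\Delta:U(P,\lambda,v)\ge-\tau_n/2\}$ and the event $\mathcal E=\{\|\Gn\|\le\kappa_n/2\}$.

On $\mathcal E$ we have $F(\Pn,\theta^*,v)\le\tau_n/2$, so $v$ lies in some zone $J$. The quantity that defines $\widehat\Lambda(J)$ is at least $U(\Pn,\lambda,v)\ge U(P,\lambda,v)-\tau_n/2$. Hence, on $\mathcal E$,
\begin{equation}\label{eq:trap}
\theta^*\in\widehat\Theta(J)\qquad\text{and}\qquad\Lambda_0\subset\widehat\Lambda(J).
\end{equation}

The $K$ convex sets $\{\theta\in\Theta:F_j(\Pn,\theta,v)<T(\Pn,v)\}$ have no common point. By Helly's theorem, some subfamily of at most $d+1$ of them has none. The game restricted to those rows still has value $T(\Pn,v)$. So $U(\Pn,\cdot,v)$ has a maximizer $\hat\lambda$ with at most $d+1$ nonzero entries. On $\mathcal E$ we have $U(P,\hat\lambda,v)\ge T(\Pn,v)-\tau_n/2\ge-\tau_n/2$, so $\hat\lambda\in\Lambda_0$.

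The vectors in $\Lambda_0$ with at most $d+1$ nonzero entries have a $1/n$-net $\lambda^1,\dots,\lambda^N\in\Lambda_0$ in the $\ell_1$ norm, with $N\le K^{d+1}(3n)^{d+1}=e^H$. Apply Lemma~\ref{lem:boot} to $X_{il}=(\lambda^l)^\top f(W_i,\theta^*)$ with $\delta=\eta_n/4$. On $\mathcal E$, \eqref{eq:trap} gives $R^*(J)\ge\max_lY_l^*$, and hence $\hat c(J)\ge c^*$. Since $\|\Gn\|\le2M\sqrt n$, \eqref{eq:key} gives
\[
\sqrt n\,T(\Pn,v)\le\max_lY_l+2M/\sqrt n\qquad\text{on }\mathcal E .
\]
We may assume $2M/\sqrt n\le\eta_n/2$, because otherwise the claimed bound is negative for $C\ge4$. Then $v$ is accepted whenever $\mathcal E$ occurs and $\max_lY_l\le c^*+\eta_n/2$. Lemmas~\ref{lem:dev} and~\ref{lem:boot} finish the proof.

For Remark~\ref{rem:gen}, skip the net. The map $a\mapsto\max_{\lambda\in\Lambda_0}\lambda^\top a(\theta^*)$ is $1$-Lipschitz. The Prokhorov bound therefore gives \eqref{eq:dom} for this maximum, with $2\delta=\gamma=\eta_n$, and the rest of the argument is unchanged.

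\medskip
\emph{Part (b).} Since $R^*(J)\le\|\Gn^*\|$, Lemma~\ref{lem:dev} gives $\hat c(J)\le r(\alpha)$. It also gives $\|\Gn\|\le r(\gamma)$ with probability at least $1-\gamma$. On that event, \eqref{eq:incl} places every accepted point in the stated interval, and hence also their convex hull. \qed

\subsection{Proofs of Lemmas \ref{lem:exp} and \ref{lem:crit} and of Theorem \ref{thm:main}(c) and (d)}

We use four facts.
\begin{enumerate}[label=(F\arabic*)]
\item We have $S=\{\theta\in\Theta:F(P,\theta,V)\le0\}$ and $T(P,V)=0$. By compactness and continuity, $\dist(\theta_n,S)\to0$ whenever $\max_jF_j(P,\theta_n,V)\to0$. Likewise $\dist(\lambda_n,\Lambda^*)\to0$ whenever $U(P,\lambda_n,V)\to0$.
\item For $\lambda\in\Lambda^*$ and $\theta\in S$ we have $0\le\lambda^\top F(P,\theta,V)\le0$. So $\lambda_j>0$ implies that $F_j(P,\cdot,V)=0$ on $S$. Under (QF), $\Gn f_j$ and $\Gn^*f_j$ are then almost surely constant on $S$.
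\item The Lipschitz constant on $\Theta$ of an affine function is at most $C$ times its supremum norm on $\Theta$.
\item By \eqref{eq:incl} and \eqref{eq:lip}, applied at both endpoints, with probability tending to one
\[
[V,\Vb]\subset\widehat\Psi\subset[V-C\tau_n,\Vb+C\tau_n].
\]
Hence both endpoints of $J_1$ tend to $V$. With probability tending to one, $J_1$ contains every point of $\widehat\Psi$ below $V+\sqrt{\tau_n}/2$, and no other zone contains such a point. If $V=\Vb$, then with probability tending to one $J_1$ is the only zone.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Let $v_n=V+u_n/\sqrt n$, and let $(\hat\theta,\hat\lambda)$ be a saddle point of the sample game at $v_n$. The payoffs converge uniformly to those of the population game at $V$. By (F1), $\dist(\hat\theta,S)$ and $\dist(\hat\lambda,\Lambda^*)$ are $o_p(1)$. Since $F(P,\theta^*,V)\le0$,
\[
\sqrt n\,T(\Pn,v_n)\le\sqrt n\,\hat\lambda^\top F(\Pn,\theta^*,v_n)\le\hat\lambda^\top\Gn f(\theta^*)-\pi(\hat\lambda)u_n .
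\]
Replacing $\hat\lambda$ by its nearest point in $\Lambda^*$ gives the upper bound.

For $\lambda\in\Lambda^*$ we have $\lambda^\top F(P,\hat\theta,V)\ge0$, so
\[
\sqrt n\,T(\Pn,v_n)\ge\sqrt n\,\lambda^\top F(\Pn,\hat\theta,v_n)\ge\lambda^\top\Gn f(\hat\theta)-\pi(\lambda)u_n .
\]
By (F2) and (F3), $\lambda^\top\Gn f(\hat\theta)=\lambda^\top\Gn f(\theta^*)+o_p(1)$ uniformly in $\lambda\in\Lambda^*$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
The set $\Lambda^*$ contains $(0,\dots,0,\frac12,\frac12)$, so $R\ge0$. It also contains $(\mu,1,0)/(1+\|\mu\|_1)$ for each $\mu\in\mathcal M$, so (PV) gives $\Pr(R>0)\ge\frac12$.

The variable $R$ is a positively homogeneous function of a standard normal vector. Given the direction of that vector, $R$ is either zero or a positive multiple of a chi variable. Its distribution function is therefore continuous and strictly increasing on $(0,\infty)$, and $c_0>0$ because $\alpha<\frac12$.

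By (F1) and (F4),
\[
\zeta_n:=\sup_{\theta\in\widehat\Theta(J_1)}\dist(\theta,S)+\sup_{\lambda\in\widehat\Lambda(J_1)}\dist(\lambda,\Lambda^*)=o_p(1).
\]
In the definition of $R^*(J_1)$, move $\lambda$ to its nearest point in $\Lambda^*$, and move each maximizing $\theta$ to its nearest point in $S$. Then (F2) and (F3) give the upper bound in
\[
0\le R^*(J_1)-\max_{\lambda\in\Lambda^*}\lambda^\top\Gn^*f(\theta^*)\le C\zeta_n\|\Gn^*\|.
\]
The lower bound holds with probability tending to one, by \eqref{eq:trap} with $v=V$. The norm $\|\Gn^*\|$ is conditionally tight by Lemma~\ref{lem:dev}, and the sample covariance of $f(W,\theta^*)$ is consistent. So the conditional law of $R^*(J_1)$ converges in probability to the law of $R$, and the quantiles converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By part (a), both probabilities have limit inferior at least $1-\alpha$. We prove the matching upper bounds. Let $R_n=\max_{\lambda\in\Lambda^*}\lambda^\top\Gn f(\theta^*)$, which converges in distribution to $R$. We ignore events of vanishing probability.

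Suppose $V=\Vb$. There is one zone, so $V\in C_n$ implies $\sqrt n\,T(\Pn,V)\le\hat c(J_1)+\eta_n$. By Lemmas~\ref{lem:exp} and~\ref{lem:crit}, this gives $R_n\le c_0+o_p(1)$, an event whose probability tends to $1-\alpha$.

Suppose $V<\Vb$. For $\lambda\in\Lambda^*$,
\[
0=T(P,\Vb)\ge U(P,\lambda,\Vb)=-\pi(\lambda)(\Vb-V),
\]
so $\pi(\lambda)\ge0$. Put $u_n=\sqrt n\min\{L_n-V,0\}$, which is $O_p(1)$ by part (b) and \eqref{eq:lip}. If $L_n\le V$, then by (F4) $L_n$ is an accepted point of $J_1$. Since $u_n\le0$, Lemma~\ref{lem:exp} then gives
\[
R_n-o_p(1)\le\sqrt n\,T(\Pn,L_n)\le c_0+o_p(1).
\]
Hence $\limsup\Pr_P(L_n\le V)\le1-\alpha$. Finally, $V\in C_n$ implies $L_n\le V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Take $\lambda\in\Lambda^*$ and $\mu\in\mathcal M$, and recall that $\pi(\lambda)\ge0$. Adding the inequalities that define $\Lambda^*$ and $\mathcal M$ shows that
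\[
\frac{(\lambda_1,\dots,\lambda_k)^\top+\mu}{\pi(\lambda)+1}\in\mathcal M .
\]
This multiplier and $\mu$ both have influence function $\ell$. Subtracting gives $\lambda^\top\{f(W,\theta^*)-Pf(\theta^*)\}=\pi(\lambda)\ell(W)$ almost surely.

On $\Lambda^*$ the function $\pi$ has minimum $0$ and some maximum $\bar\pi>0$. With $\sigma^2=P\ell^2$, it follows that $c_0=\bar\pi z\sigma$, and Lemma~\ref{lem:exp} becomes
\begin{equation}\label{eq:reg}
\sqrt n\,T(\Pn,V+u_n/\sqrt n)=\bar\pi(\Gn\ell-u_n)_++o_p(1).
\end{equation}
Fix $0<\delta<z\sigma$ and take $u_n=\Gn\ell-z\sigma+\delta$. The right-hand side of \eqref{eq:reg} tends to $c_0-\bar\pi\delta$. So with probability tending to one, $V+u_n/\sqrt n$ lies in $\widehat\Psi$, hence in $J_1$, and is accepted. Thus $\sqrt n(L_n-V)\le\Gn\ell-z\sigma+\delta$ with probability tending to one.

With part (b), this shows that $\sqrt n(L_n-V)=O_p(1)$ and that $L_n$ is an accepted point of $J_1$. Applying \eqref{eq:reg} at $L_n$ gives $\sqrt n(L_n-V)\ge\Gn\ell-z\sigma-o_p(1)$. Since $\delta$ was arbitrary, the claim follows.
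\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Let $\theta_n$ minimize $P\psi$ over $\{\theta\in\Theta:Pm(\theta)\le\eps_n\}$. Let $X=(\psi,m^\top)^\top(W,\theta_n)$ have covariance matrix $\Sigma$, and let $a=\eps_n(1,\dots,1)^\top$. Put $h=-a^\top\Sigma^{-1}(X-PX)$. Then $\sup|h|\to0$ uniformly over $\mathcal P_\rho$, so $Q=(1+h)P$ is a probability measure for large $n$.

We have $QX=PX-a$. Hence $\theta_n\in\Theta_I(Q)$ and $Q\psi(\theta_n)=V(P)-\omega_P(\eps_n)$. By honesty,
\[
\Pr\nolimits_Q\big(\widetilde L_n\le V(P)-\omega_P(\eps_n)\big)\ge1-\alpha-o(1)
\]
uniformly in $P$. Also $Ph^2=a^\top\Sigma^{-1}a\le x^2/n$, so $\chi^2(Q^n,P^n)\le e^{x^2}-1$. Total variation distance is at most half the square root of $\chi^2$, and the bound follows.

For an equality pair, keep one function $m_j$ and take the corresponding entry of $a$ to be $Pm_j(\theta_n)\in[-\eps_n,\eps_n]$. Then $Qm_j(\theta_n)=0$. For a known $\psi$, omit it from $X$. Then $Q\psi(\theta_n)=V(P)-\omega_P(\eps_n)+\eps_n$. \qed

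\subsection{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:iff}}

\emph{Step 1: a segment of concave kinks.} Since (QF) fails, there are points $\theta^1,\theta^2\in S$ and a function $\phi$ such that $\phi(W,\theta^1)-\phi(W,\theta^2)$ has mean zero but is not almost surely zero. Here $\phi$ is either $\psi$, or an $m_j$ whose mean vanishes on $S$. So $\phi$ has a random slope on some coordinate $l$ with $\theta^1_l\ne\theta^2_l$. Let $\nu(\theta)$ be the affine function of $\theta_l$ with $\nu(\theta^1)=-2$ and $\nu(\theta^2)=2$.

Let $\xi$ be the vector of random coefficients. Under (FC), the bounded function $a^\top\Var(\xi)^{-1}(\xi-P\xi)$ has mean zero and has covariance $a$ with $\xi$, for any vector $a$. We can therefore choose bounded mean-zero $g$ and $h$ such that, under $P_{s,t}=(1+sg+th)P$, the mean of $\phi(W,\theta)$ is
\[
P\phi(\theta)+s+t\nu(\theta)
\]
and the means of the other functions are unchanged. Write $P_s=P_{s,0}$, and let $S_s$ be its optimal face. Take $s_0$ small enough that the densities lie in $[\frac12,\frac32]$ for $|t|\le s\le s_0$.

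If $\phi=\psi$, then $V(P_s)=V+s$ and $S_s=S$. Suppose instead that $\phi=m_j$. By (SL), $V(P_s)$ is finite for small $s\ge0$, and it is convex and piecewise linear in $s$. It exceeds $V$ for $s>0$, because no point of $S$ remains feasible. So in both cases, after shrinking $s_0$,
\[
V(P_s)=V+\beta s\quad\text{for }0\le s\le s_0,\qquad\text{with }\beta>0 .
\]

Hoffman's (1952) bound says that the distance to a nonempty polyhedron $\{A\theta\le b\}$ is at most $C_A\|(A\theta-b)_+\|$, where $C_A$ depends only on $A$. It gives points $\theta^i(s)\in S_s$ within $Cs$ of $\theta^i$. After shrinking $s_0$ again, $\nu(\theta^1(s))\le-1$ and $\nu(\theta^2(s))\ge1$.

Let $0<t\le s\le s_0$. At the point $\theta^1(s-t)$, every mean is at most as large under $P_{s,t}$ as under $P_{s-t}$. The same is true at $\theta^2(s-t)$ under $P_{s,-t}$. Hence $P_{s,\pm t}\in\mathcal P$ and
\begin{equation}\label{eq:kink}
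V(P_{s,\pm t})\le V(P_s)-\beta t .
\end{equation}

\emph{Step 2: power is flat at a kink.} Let $t=u/\sqrt n$ with $0<u\le1$, and let $\bar P=\frac12(P_{s,t}^n+P_{s,-t}^n)$. With $\sigma^2=P_s[h^2/(1+sg)^2]\le C$,
\[
\chi^2(\bar P,P_s^n)=\tfrac12\{(1+t^2\sigma^2)^n+(1-t^2\sigma^2)^n\}-1\le\cosh(u^2\sigma^2)-1\le Cu^4 .
\]
By honesty and \eqref{eq:kink}, the event $\{\widetilde L_n>V(P_s)-\beta t\}$ has $\bar P$-probability at most $\alpha+o(1)$. Its $P_s^n$-probability is therefore at most $\alpha+Cu^2+o(1)$. Define
\[
B_n(s,u)=\{V(P_s)-\beta u/\sqrt n<\widetilde L_n\le V(P_s)\},\qquad D_n(s)=\big|\Pr\nolimits_{P_s}(\widetilde L_n>V(P_s))-\alpha\big| .
\]
Then, uniformly over $s\in[u/\sqrt n,s_0]$,
\begin{equation}\label{eq:flat}
\Pr\nolimits_{P_s}(B_n(s,u))\le D_n(s)+Cu^2+o(1).
\end{equation}

\emph{Step 3: integration along the segment.} Fix $s_1>0$, and let $E$ be the Borel set of $s\in[s_1,s_0)$ at which $\widetilde C_n$ is sharp. Fix integers $N\ge x\ge1$ and put $u=x/N$. Because $V(P_s)$ is linear in $s$,
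\[
B_n(s,x)=\bigcup_{i=0}^{N-1}B_n(s^{(i)},u),\qquad s^{(i)}=s-iu/\sqrt n .
\]
We have $dP_s/dP_{s^{(i)}}=1+y$, where $y$ has mean zero under $P_{s^{(i)}}$ and $|y|\le Cx/\sqrt n$. So the fourth moment of $dP_s^n/dP^n_{s^{(i)}}$ is at most $(1+Cx^2/n)^n$ for large $n$. H\"older's inequality and \eqref{eq:flat} give
\[
\Pr\nolimits_{P_s}(B_n(s,x))\le C_x\sum_{i=0}^{N-1}\{D_n(s^{(i)})^{3/4}+u^{3/2}+o(1)\},
\]
where $C_x$ does not depend on $N$.

On $E$ we have $D_n\to0$ pointwise, and $D_n\le1$ everywhere. For any $y_n\to0$, dominated convergence and the continuity of translation in $L^1$ give
\[
\int_ED_n(s-y_n)^{3/4}\,ds\le\int_ED_n(s)^{3/4}\,ds+\mathrm{Leb}\big((E-y_n)\setminus E\big)\to0 .
\]
Consequently
\[
\limsup_{n\to\infty}\int_E\Pr\nolimits_{P_s}(B_n(s,x))\,ds\le C_xs_0N(x/N)^{3/2},
\]
and the right-hand side tends to zero as $N\to\infty$. By Fatou's lemma, $\int_E\liminf_n\Pr_{P_s}(B_n(s,x))\,ds=0$ for every $x$.

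For $s\in E$, sharpness implies that this integrand increases to $1-\alpha$ as $x\to\infty$. Monotone convergence gives $\mathrm{Leb}(E)=0$. Letting $s_1\downarrow0$ proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem~\ref{thm:exact} shows that (i) implies (ii), since an initial piece of the segment lies in $\mathcal U$. Theorem~\ref{thm:main} and \eqref{eq:lip} show that (ii) implies (iii). Since $C_n$ is honest, (iii) implies (i).

For the last claim, fix a DGP in $\mathcal U$. The tilts of Step 1 stay in $\mathcal U$ when small, and they move the means of the random coefficients over an open set. The value $V$ is a semialgebraic function of these means. Such a function is continuously differentiable on a dense open subset of any open set on which it is defined (van den Dries, 1998, Chapter 7). Choose $P\in\mathcal U$ whose means lie in that subset. If (QF) failed at $P$, then \eqref{eq:kink} would contradict differentiability at $P_s$ for small $s$. So (QF) holds at $P$, and \eqref{eq:size} applies.
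\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}

\emph{Step 1: the directional derivative.} For bounded $h$ with $Ph=0$, let $Q_y=(1+yh)P$. We claim that
\begin{equation}\label{eq:der}
V(Q_y)=V+y\max_{\mu\in\mathcal M}P[h\ell_\mu]+o(y)\qquad\text{as }y\downarrow0 .
\end{equation}
This is the classical formula (see Shapiro, 1991), and we include the short argument.

Let a Slater point have slack $\delta>0$ under $P$. For small $y$ it has slack at least $\delta/2$ under $Q_y$, so every multiplier at $Q_y$ has $\ell_1$ norm at most $4M/\delta$. Let $(\theta_y,\mu_y)$ be a solution and a multiplier at $Q_y$. By weak duality, their limit points lie in $S\times\mathcal M$. For $\mu\in\mathcal M$,
\[
Q_y[\psi+\mu^\top m](\theta_y)\le V(Q_y)\le Q_y[\psi+\mu_y^\top m](\theta^*).
\]
The left side is at least $V+yP[h(\psi+\mu^\top m)](\theta_y)$, and the right side is at most $V+yP[h(\psi+\mu_y^\top m)](\theta^*)$. Passing to limit points and using (QF) proves \eqref{eq:der}.

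\emph{Step 2: the envelope.} Let $\ell_*$ be the element of least norm in the convex set $\{\ell_\mu:\mu\in\mathcal M\}$. Then $P[\ell_*\ell_\mu]\ge\sigma_*^2$ for all $\mu\in\mathcal M$. With $h=-\ell_*/\sigma_*^2$, the maximum in \eqref{eq:der} equals $-1$.

Let $\varphi_n=1\{\widetilde L_n>V-t/\sqrt n\}$. For each $t'>t$, honesty and \eqref{eq:der} show that $\varphi_n$ has mean at most $\alpha+o(1)$ under $Q_{t'/\sqrt n}$. The total variation distance between $Q^n_{t'/\sqrt n}$ and $Q^n_{t/\sqrt n}$ is $O(t'-t)$, by the $\chi^2$ bound. So the same holds under $Q:=Q_{t/\sqrt n}$.

The likelihood ratio $dQ^n/dP^n$ differs by $o_p(1)$ from
\[
A_n=\exp\{-t\,\Gn\ell_*/\sigma_*^2-t^2/(2\sigma_*^2)\}.
\]
Both are bounded in $L^2$, so their difference tends to zero in $L^1$. Let $\varphi_n^*=1\{\Gn\ell_*>z\sigma_*-t\}$, which equals $1\{A_n<a\}$ for some constant $a>0$. Its mean tends to $\Phi(t/\sigma_*-z)$ under $P$ and to $\alpha$ under $Q$. As in the Neyman--Pearson lemma,
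\[
0\le\E_P\big[|\varphi_n^*-\varphi_n|\,|a-A_n|\big]=\E_P[(\varphi_n^*-\varphi_n)(a-A_n)]\le a\,\E_P[\varphi_n^*-\varphi_n]+o(1).
\]
This proves \eqref{eq:env}. Suppose the bound is attained. Since $A_n$ has a continuous limit law, it follows that $\varphi_n-\varphi_n^*\to0$ in probability under $P$.

\emph{Step 3: the cost of attaining it.} Choose an $\ell_\mu$ that is not proportional to $\ell_*$, and let $h'$ be its residual after projection on $\ell_*$ in $L^2(P)$. Then $h'$ is bounded and has mean zero. Moreover $P[h'\ell_*]=0$ and $b:=P[h'\ell_\mu]>0$.

For $x>0$, the product laws of $Q_n'=(1+xh'/\sqrt n)P$ are contiguous to $P^n$. Under them, $\sqrt n(\Pn-P)\ell_*$ still converges in distribution to $N(0,\sigma_*^2)$. Therefore
\[
\Pr\nolimits_{Q_n'}(\widetilde L_n\le V-t/\sqrt n)\to1-\Phi(t/\sigma_*-z)>0,
\]
and the limit does not depend on $x$. On this event, \eqref{eq:der} gives $V(Q_n')-\widetilde L_n\ge xb/\sqrt n$ for large $n$. By \eqref{eq:lip}, $\omega_{Q_n'}(n^{-1/2})\le(1+4M/\delta)/\sqrt n$ for large $n$. Since $x$ is arbitrary, \eqref{eq:adapt} fails for $\widetilde L_n$. \qed

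\end{document}
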